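\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{\theta_{\rm w}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\cD}{{\cal D}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Magnetic Flux Surviving}\\[4pt]
{\Large\bf Electroweak Bubble Collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I determine how much of the magnetic flux created in a collision of three or more electroweak bubbles survives in a conducting plasma. For the nonlinear SU(2)$\times$U(1) field equations with Ohmic damping, the surviving fraction is $\sigma_W/(\sigma_W\sin^2\tw+\sigma_Y\cos^2\tw)$, where $\sigma_W$ and $\sigma_Y$ are the isospin and hypercharge conductivities. I prove an explicit bound on the correction, which is of order $\tan^2\tw\,\sigma_W/\sigma_Y$. The result holds for large differences of Higgs orientation and is independent of the Higgs potential, the wall profiles and the times of collision. Standard values of the conductivities give a fraction of about two per cent.
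\end{abstract}

\section{Introduction}

Galaxies carry microgauss magnetic fields, and the dynamos thought to sustain them cannot start without a seed. Vachaspati \cite{Vacha} proposed that the seed comes from gradients of the Higgs field at the electroweak phase transition. In a first-order transition such gradients appear where bubbles with different Higgs orientations meet.

For a U(1) model, Kibble and Vilenkin \cite{KibVil} showed that conductivity equilibrates the phases of two bubbles, and that the fluxes made by the three pairs in a three-bubble collision combine. Saffin and Copeland \cite{SafCop} found special electroweak collisions that reduce to this abelian case. T\"ornkvist \cite{Torn} showed that two electroweak bubbles carry no magnetic field initially, and computed the initial field of three. He argued that the three-bubble mechanism is suppressed because it requires nearly simultaneous collisions.

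The later evolution has been studied for two bubbles by perturbation theory \cite{Torn99,Stevens}, and for many bubbles by lattice simulation of the bosonic equations \cite{ZVF,Di}. Recent calculations of the large-scale spectrum use the Higgs-gradient field of a static random configuration \cite{VachBran,SelSig}. That field is not the whole story, because the gauge fields subsequently absorb the Higgs gradients. To my knowledge, the flux that remains afterwards has not been determined in the nonlinear electroweak theory.

Here I determine it for overdamped evolution in a plasma. Define
\begin{equation}
\label{kappa}
\kappa=\frac{\sigma_W}{\sigma_W\sin^2\tw+\sigma_Y\cos^2\tw}~,
\qquad
\eta=\frac{\sigma_W}{\sigma_Y}\tan^2\tw~.
\end{equation}
I show that the total flux at a junction of bubbles tends to $\kappa$ times its initial value, up to an explicitly bounded correction of order $\kappa\eta$. The precise statement is Eq.~(\ref{main}). No expansion in the Higgs angles is made, and the Higgs modulus is fully dynamical.

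\section{Gauge-invariant flux and equations of motion}

Let $\cD_\mu\Phi=(\partial_\mu-igW^a_\mu\tau^a/2-ig'Y_\mu/2)\Phi$, and write $\Phi=\rho\,p$ with $p^\dagger p=1$. The gauge-invariant vector $\zeta_i=\im(\Phi^\dagger\cD_i\Phi)/\rho^2$ equals $(gW^3_i-g'Y_i)/2$ in the unitary gauge. Hence
\begin{equation}
\label{A}
A_i=\frac{Y_i}{\cos\tw}+\frac{2\sin\tw}{g}\,\zeta_i
\end{equation}
reduces in that gauge to the photon field $\sin\tw W^3_i+\cos\tw Y_i$. It changes only by a gradient under gauge transformations, so its curl is the magnetic field used in Ref.~\cite{Torn}. I define the flux through a closed curve as $\oint A_i\,dx^i$.

In the temporal gauge I take the equations of motion to be
\begin{align}
\gamma\,\partial_t\Phi&=\cD_i\cD_i\Phi-U\Phi~,\nonumber\\
\sigma_W\,\partial_tW^a_i&=(D_jF_{ji})^a+g\,\im(\Phi^\dagger\tau^a\cD_i\Phi)~,
\label{eom}\\
\sigma_Y\,\partial_tY_i&=\partial_jF^Y_{ji}+g'\rho^2\zeta_i~,\nonumber
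\end{align}
with positive constants $\gamma,\sigma_W,\sigma_Y$. These are the overdamped equations of the hot plasma \cite{Bodeker,Moore} without noise, supplemented by Ohm's law for hypercharge. They form a gradient flow of the energy. Here $U=dV/d(\rho^2)$. The potential $V(\rho^2)\ge0$ is smooth, vanishes only at $\rho=v$, and has $U\ge0$ for $\rho\ge v$. It may have a metastable minimum at $\rho=0$.

Throughout, a solution means a smooth solution that is bounded, together with each of its derivatives, on bounded time intervals. I take this regularity for granted. It is the only property of solutions that is assumed.

The evolution is local in the following sense. Suppose two solutions agree initially within a distance $R$ of a point $x_0$. Let $\delta$ be the magnitude of their difference, and put
\[
G^2=|\nabla\delta\Phi|^2+|\nabla\times\delta W|^2+|\nabla\times\delta Y|^2~,
\qquad
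\omega=e^{-\sqrt{1+|x-x_0|^2}}~.
\]
Subtract the two copies of Eq.~(\ref{eom}), multiply by $\omega\,\delta\Phi^\dagger$, $\omega\,\delta W$ and $\omega\,\delta Y$, and integrate by parts. The differences of $\cD_i\Phi$ and $F_{ij}$ are $\partial_i\delta\Phi+O(\delta)$ and $\partial_i\delta W_j-\partial_j\delta W_i+O(\delta)$, and $|\nabla\omega|\le\omega$. On any interval $0\le t\le t_1$ one therefore has, for some constant $K$,
\[
\frac12\frac{d}{dt}\int\omega\left(\gamma|\delta\Phi|^2+\sigma_W|\delta W|^2+\sigma_Y|\delta Y|^2\right)
\le\int\omega\left(-G^2+KG\delta+K\delta^2\right).
\]
The right-hand side is at most $(K+K^2/4)\int\omega\delta^2$, so Gronwall's inequality gives $\int\omega\delta^2=O(e^{-R/2})$. Interpolating with the bounded higher derivatives, one finds that {\em the two solutions and their derivatives differ at $x_0$ by an amount exponentially small in $R$}, uniformly in $x_0$ and in $t\le t_1$.

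\section{Two-bubble collisions}

Consider first two large bubbles with planar walls normal to the $z$ axis. Initially $W=Y=0$ and $\Phi=\rho_0(z)p_0(z)$, where $\rho_0>0$ and $\Phi=v\,u_\pm$ for large $\pm z$. As in Refs.~\cite{SafCop,Torn}, $p_0$ runs monotonically along the shortest arc of $S^3$ from $u_-$ to $u_+$. The profile is otherwise arbitrary. In particular, $\rho_0$ may be very small across a wide gap, so the bubbles need not have met yet. Write
\begin{equation}
\label{overlap}
u_-^\dagger u_+=\cos\Theta+i\nu\sin\Theta~,\qquad 0<\Theta<\pi~,\quad|\nu|\le1~.
\end{equation}
For $u_-=(0,1)^\top$ and $u_+=\exp(i\theta\hat n^a\tau^a/2)u_-$, this means $\Theta=\theta/2$ and $\nu=-\hat n^3$.

The fields depend only on $t$ and $z$, and the potentials have only $z$ components. By locality, they approach the vacuum exponentially as $z\to\pm\infty$. The quantity needed below is the line integral of Eq.~(\ref{A}) across the wall,
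\begin{equation}
\label{psi}
\psi(t)=\int A_z\,dz=\frac{2\sin\tw}{g}\left(\frac{y}{\sin^2\tw}+\int\zeta_z\,dz\right),
\qquad y=\frac{g'}{2}\int Y_z\,dz~.
\end{equation}
Initially $y=0$ and $\int\zeta_z\,dz=\Theta\nu$.

The flow does not preserve the initial geodesic form, because hypercharge singles out a direction in the vacuum manifold (compare Ref.~\cite{LepKib}). The plan is to regard the Higgs field as a curve on $S^3$, and to show that this curve shrinks to a point while staying close to a geodesic.

\subsection{The Higgs field as a curve}

Identify the doublet $(\phi_1,\phi_2)^\top$ with the quaternion $\phi_2+\mathbf{j}\phi_1$. The Euclidean product is $\langle\Phi_1,\Phi_2\rangle={\rm Re}\,\Phi_1^\dagger\Phi_2$. Multiplication by $i$ becomes right multiplication by $\qi$, and the $i\tau^a$ become left multiplications by three orthonormal imaginary units. I write $q_1=\langle\qi,q\rangle$, use a bar for conjugation, and use dots and primes for $\partial_t$ and $\partial_z$. A constant rotation sets $u_-=1$.

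Now pass to the gauge $W_z=Y_z=0$ by a transformation that is trivial at $z=-\infty$. The time components of the potentials become an imaginary quaternion $a$ and a real function $b$, both vanishing at $z=-\infty$. With $\mu=g^2/2\sigma_W$, Eq.~(\ref{eom}) reads
\begin{equation}
\label{axial}
\gamma(\dot\Phi-a\Phi-\Phi\,\qi\,b)=\Phi''-U\Phi~,\qquad
a'=-\mu\rho^2p'\bar p~,\qquad
b'=-\eta\mu\rho^2(\bar pp')_1~.
\end{equation}
As long as $\rho>0$, the map $z\mapsto p(t,z)$ is a curve on $S^3$ from $1$ to a point $p_+(t)$. Introduce its unit tangents and a measure along it,
\[
l=p'\bar p/|p'|~,\qquad r=\bar p\,l\,p~,\qquad dm=\mu\rho^2|p'|\,dz~.
\]
Then $\zeta_z=r_1|p'|$. The last line of Eq.~(\ref{eom}) and the limit $z\to+\infty$ of Eq.~(\ref{axial}) give
\begin{equation}
\label{ends}
\dot y=\eta\int r_1\,dm~,\qquad
\dot p_+=-\int(l\,p_++\eta\,r_1\,p_+\qi)\,dm~.
\end{equation}

Let $\ell=\int f\,dz$, with $f=|p'|$, be the length of the curve, and put $h=\rho'/\rho$. The angular part of Eq.~(\ref{axial}) is
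\[
\gamma(\dot p-ap-p\,\qi\,b)=p''+f^2p+2hp'~.
\]
Differentiate this in $z$ and take the product with $p'$. The terms containing undifferentiated $a$ and $b$ drop out by antisymmetry, leaving
\[
\tfrac{\gamma}{2}\,\partial_tf^2=\tfrac12(f^2)''-|p''+f^2p|^2+2h'f^2+h(f^2)'-\gamma\mu\rho^2f^2(1+\eta r_1^2)~.
\]
Since $|p''+f^2p|\ge|f'|$, it follows that
\[
\dot f\le\gamma^{-1}(f'+2hf)'-\mu\rho^2f(1+\eta r_1^2)~.
\]
At zeros of $f$ one uses $(f^2+\epsilon^2)^{1/2}$ instead; this adds at most $2\epsilon|h'|/\gamma$, whose integral vanishes as $\epsilon\to0$. Integration over $z$ gives
\begin{equation}
\label{length}
\dot\ell\le-\int(1+\eta r_1^2)\,dm~.
\end{equation}
Thus $\ell\le\Theta<\pi$. The friction $\gamma$ and the gradient of the modulus have disappeared from this inequality.

Write $p_+=e^{\vartheta n}$, with $n$ a unit imaginary quaternion and $0\le\vartheta\le\ell$. Let $c=e^{\vartheta n/2}$ be the midpoint of the geodesic from $1$ to $p_+$, and let $X=\ell-\vartheta\ge0$ be the excess length. Denote by $p_\perp$ the part of $p$ orthogonal to $1$ and $n$. Every point of the curve satisfies
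\begin{equation}
\label{ellipse}
\langle p,c\rangle\ge\cos(\ell/2)~,\qquad|p_\perp|^2\le X\tan(\ell/2)~.
\end{equation}
To see this, call the distances from $p$ to the endpoints $\Sigma\pm\Delta$, so that $|\Delta|\le\vartheta/2\le\Sigma\le\ell/2$. The components of $p$ along $c$ and $cn$ are
\[
\frac{\cos\Sigma\cos\Delta}{\cos(\vartheta/2)}
\qquad{\rm and}\qquad
\frac{\sin\Sigma\sin\Delta}{\sin(\vartheta/2)}~.
\]
The first is at least $\cos(\ell/2)$. The sum of their squares is at least
\[
\frac{\cos^2(\ell/2)}{\cos^2(\vartheta/2)}\ge e^{-X\tan(\ell/2)}\ge1-X\tan(\ell/2)~,
\]
which proves Eq.~(\ref{ellipse}).

When $\vartheta=0$ the first component alone suffices, and $n$ may be chosen freely. Since $\dot p_+=0$ at almost all such instants, the differential relations below hold for almost every $t$.

\subsection{Equilibration of the phases}

I next show that $\rho$ never vanishes. The maximum principle gives $\rho\le\max\rho_0$. Together with $\ell\le\Theta$, this bounds $a$, $b$ and $U$. Up to the first zero of $\rho$, therefore, $\dot\Phi=\gamma^{-1}\Phi''+M\Phi$, where the norm of the matrix $M(t,z)$ is bounded by a constant $M_0$ independent of time. If $H_s$ is the heat kernel of $\gamma^{-1}\partial_z^2$, the Dyson series gives
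\[
|\Phi(t+s)-H_s*\Phi(t)|\le(e^{M_0s}-1)\,H_s*\rho(t)~.
\]
Fix $s_0$ by $e^{M_0s_0}-1=\frac12\cos(\Theta/2)$. Projecting on $c(t)$ and using Eq.~(\ref{ellipse}), one obtains
\begin{equation}
\label{harnack}
\rho(t+s)\ge\tfrac12\cos(\Theta/2)\;H_s*\rho(t)>0~,\qquad0<s\le s_0~.
\end{equation}
This excludes a first zero.

Moreover, $\int V\,dz$ never exceeds the initial energy per unit area. The set on which $\rho<v/2$ therefore has measure bounded uniformly in time. Eq.~(\ref{harnack}) with $s=s_0$ then gives $\rho\ge\rho_{\min}>0$ for all $t\ge s_0$. By Eq.~(\ref{length}), $\dot\ell\le-\mu\rho_{\min}^2\ell$ at these times.

Since $|\int\zeta_z\,dz|\le\ell$ and $|y(\infty)-y(t)|\le\eta\,\ell(t)$, the integral $\psi(t)$ converges exponentially. Its limit is fixed by $y(\infty)$ alone.

\subsection{Deviation from a geodesic}

Let $\beta=|l-n|$. Eq.~(\ref{ends}) implies $\dot\vartheta=-\int(\langle l,n\rangle+\eta r_1n_1)\,dm$. Subtracting this from Eq.~(\ref{length}),
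\[
\dot X\le\int\left[-\tfrac12\beta^2+\eta\,r_1(n_1-r_1)\right]dm~.
\]
The vectors $n-r$ and $n+r$ are orthogonal, so
\[
r_1(n_1-r_1)\le\tfrac12(n-r)_1(n+r)_1\le\tfrac14|n-r|\,|n+r|\le\tfrac12|n-r|~.
\]
Also $|\bar pnp-n|=2|p_\perp|$, whence $|n-r|\le\beta+2|p_\perp|$. With Eq.~(\ref{ellipse}) we arrive at
\begin{equation}
\label{X}
\dot X\le\int\left[-\tfrac12\beta^2+\tfrac12\eta\beta+\eta\sqrt{X\tan(\ell/2)}\,\right]dm~,\qquad X(0)=0~.
\end{equation}

Time integrals can be traded for integrals over the length. Indeed, Eq.~(\ref{length}) shows that for any $F\ge0$
\begin{equation}
\label{trade}
\int_0^\infty dt\int F(\ell)\,dm\le\int_0^\Theta F(x)\,dx~.
\end{equation}
Define
\[
J=\int_0^\Theta\sqrt{\tan(x/2)}\,dx~,\qquad Q=J+\sqrt{\Theta/8}~,
\]
and let $X_*=\sup_tX$ and $\|\beta\|^2=\int_0^\infty dt\int\beta^2dm$.

The first two terms in Eq.~(\ref{X}) sum to at most $\eta^2/8$. Hence $X_*\le\eta^2\Theta/8+\eta J\sqrt{X_*}$, which gives $\sqrt{X_*}\le\eta Q$. Next, integrate Eq.~(\ref{X}) over all time and use $X\ge0$ and the Schwarz inequality. The result is $\|\beta\|^2\le\eta\sqrt\Theta\,\|\beta\|+2\eta^2JQ$. Completing the square, with $\Theta/8+JQ\le Q^2$, we obtain
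\begin{equation}
\label{small}
\sqrt{X_*}\le\eta Q~,\qquad\|\beta\|\le\eta\left(\sqrt\Theta+\sqrt2\,J\right).
\end{equation}

\subsection{The final line integral}

Consider $\xi=\vartheta n$, whose component $\xi_1$ goes from $\Theta\nu$ at $t=0$ to zero at $t=\infty$. Since $\dot n$ anticommutes with $n$, one has $\bar c\,\dot p_+\bar c=\dot\vartheta\,n+\sin\vartheta\,\dot n$. Therefore $\dot\xi=\Lambda(\bar c\,\dot p_+\bar c)$, where the linear map $\Lambda$ fixes $n$ and multiplies vectors orthogonal to $n$ by $\vartheta/\sin\vartheta$.

Conjugation by $c$ is a rotation through $\vartheta$ about $n$, so
\[
(\Lambda(c\,\qi\,\bar c))_1=n_1^2+(1-n_1^2)\,\vartheta\cot\vartheta~.
\]
Inserting Eq.~(\ref{ends}) yields the exact identity
\begin{equation}
\label{identity}
\dot\xi_1+\frac{1+\eta}{\eta}\,\dot y=\int\left[(Pl)_1+\eta\,r_1(1-n_1^2)(1-\vartheta\cot\vartheta)\right]dm~,
\end{equation}
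where $Pq=\bar p\,q\,p-\Lambda(\bar c\,q\,c)$. If $\cal E$ denotes the time integral of the right-hand side, then
\begin{equation}
\label{yinf}
y(\infty)=\frac{\eta}{1+\eta}\,(\Theta\nu+{\cal E})~.
\end{equation}

It remains to bound $\cal E$. We have $|Pn|=2|p_\perp|$, and so $|Pl|\le2|p_\perp|+\beta\|P\|$. By Eq.~(\ref{ellipse}), conjugations by $p$ and by $c$ differ by a rotation through at most $\ell$. Thus
\[
\|P\|\le2\sin\frac\ell2+\frac{\ell}{\sin\ell}-1
\le\left(2\cos\frac\ell2+\frac\ell2\right)\tan\frac\ell2
\le2.26\tan\frac\ell2~.
\]
In addition, $0\le1-\vartheta\cot\vartheta\le\ell\tan(\ell/2)$. Eqs.~(\ref{ellipse}), (\ref{trade}) and (\ref{small}) now give
\begin{equation}
\label{three}
|{\cal E}|\le2\eta JQ+2.26\,\|\beta\|\left(\int_0^\Theta\tan^2\frac x2\,dx\right)^{1/2}+\eta\int_0^\Theta x\tan\frac x2\,dx~.
\end{equation}

Put $\lambda=\tan(\Theta/2)$, so that $\Theta\le2\lambda$. By convexity $\tan(x/2)\le\lambda x/\Theta$, and hence $J\le\frac23\Theta\sqrt\lambda$. Because $(1-x\cot x)/x^2$ increases on $(0,\pi/2]$,
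\[
\int_0^\Theta\tan^2\frac x2\,dx=2\lambda\left(1-\frac\Theta2\cot\frac\Theta2\right)\le\frac{2\lambda\Theta^2}{\pi^2}~.
\]
The three terms of Eq.~(\ref{three}) are then bounded by $\eta\Theta\lambda$ times
\[
\tfrac23+\tfrac89\Theta~,\qquad1.44\,(1+\tfrac23\Theta)~,\qquad\tfrac13\Theta~,
\]
respectively. These sum to less than $\frac94(1+\Theta)$. Finally $\eta/(1+\eta)=\kappa\sin^2\tw$, so Eqs.~(\ref{psi}) and (\ref{yinf}) give
\begin{equation}
\label{wall}
\psi(\infty)=\kappa\,\frac{2\sin\tw}{g}\,(\Theta\nu+{\cal E})~,\qquad
|{\cal E}|\le\frac94\,\eta\,\Theta(1+\Theta)\tan\frac\Theta2~.
\end{equation}

For $\nu=0$ or $\pm1$ the solution keeps the abelian form of Ref.~\cite{SafCop}. The right-hand side of Eq.~(\ref{identity}) then vanishes, and ${\cal E}=0$.

\section{Magnetic flux from three-bubble collisions}

Near their common line, $N\ge3$ large bubbles fill $N$ wedges around an axis, each of opening angle less than $\pi$. Let their Higgs orientations be $u_1,\dots,u_N$, with $u_{N+1}=u_1$. Define $\Theta_j<\pi$ and $\nu_j$ from $u_j^\dagger u_{j+1}$ as in Eq.~(\ref{overlap}); a pair with $\Theta_j=0$ contributes nothing.

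Initially $W=Y=0$. Outside some cylinder around the axis, $\Phi$ has a planar profile of the above kind across each wall and equals $v\,u_j$ between walls. The profiles may differ from wall to wall. Inside the cylinder $\Phi$ is arbitrary.

Take a circle of large radius $R$ around the axis and cut it at the bisectors of the wedges. Within a distance proportional to $R$ of the $j$th arc, the initial data are those of the $j$th planar collision. By locality, the integral of $A_i$ along this arc differs from its planar value by an exponentially small amount, at each fixed time. The planar value depends only on the $z$ coordinates of the ends of the arc and tends to $\psi_j(t)$ as $R\to\infty$. The total flux of the junction therefore exists at all times and equals $\Psi(t)=\sum_j\psi_j(t)$. In particular,
\begin{equation}
\label{initial}
\Psi(0)=\frac{2\sin\tw}{g}\sum_{j=1}^N\frac{\Theta_j}{\sin\Theta_j}\,\im(u_j^\dagger u_{j+1})~.
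\end{equation}
For $N=3$ this is the flux of the initial field found in Ref.~\cite{Torn}. The lattice flux of Ref.~\cite{VachBran} is the same expression with $\Theta_j/\sin\Theta_j$ replaced by one.

Summing Eq.~(\ref{wall}) over the walls gives the main result. {\em For every junction of this kind, and all values of $\gamma$, $\sigma_W$, $\sigma_Y$ and $\tw$, the total flux converges exponentially in time to a limit that satisfies}
\begin{equation}
\label{main}
\left|\Psi(\infty)-\kappa\Psi(0)\right|\le\kappa\eta\,\frac{9\sin\tw}{2g}\sum_{j=1}^N\Theta_j(1+\Theta_j)\tan\frac{\Theta_j}{2}~.
\end{equation}
The bound does not involve the potential, the friction, the wall profiles or the configuration in the core. For small angles it is quadratic in the $\Theta_j$, as is $\Psi(0)$ for generic orientations.

As an example, take $u_1=(0,1)^\top$, $u_2=(1,0)^\top$ and $u_3=(i,0)^\top$. Each wall has $\nu_j=0$ or $1$, and the surviving flux is exactly $\kappa\pi\sin\tw/g$.

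For three independent orientations, uniform on $S^3$, the three overlaps are pairwise independent. Each $\Theta_j$ has density $(2/\pi)\sin^2\Theta$, and each $\nu_j$ is independently uniform on $[-1,1]$. The bound in Eq.~(\ref{main}) is square integrable in this distribution, so
\begin{equation}
\Psi_{\rm rms}(\infty)=\kappa\,\frac{2\sin\tw}{g}\left[\left(\frac{\pi^2}{3}-\frac12\right)^{1/2}+O(\eta)\right].
\end{equation}

Eq.~(\ref{main}) has two physical consequences. First, the collisions need not be simultaneous. The gaps between the bubbles are arbitrary, so one pair may equilibrate long before the others touch. Its phase difference is then stored in the line integral of $Y_i$ and enters the final flux just the same. The suppression suggested in Refs.~\cite{Torn,Torn99} therefore does not occur for these equations. This parallels the way fluxes combine in the U(1) model \cite{KibVil}.

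Second, the Higgs-gradient flux is not in general the flux that survives. Once $\zeta_i$ has decayed, Eq.~(\ref{A}) shows that magnetic flux is hypermagnetic flux, and a good conductor resists its creation. The Standard Model values $\sigma_W\simeq0.92\,T$ \cite{AnnRum} and $\sigma_Y\sim50\,T$ (at leading logarithm \cite{AMY}) give $\eta\sim0.005$ and $\kappa\sim0.02$. These conductivities refer to the symmetric phase, so the numbers are only indicative.

\section{Inertia and limitations}

The proof uses the overdamped form of Eq.~(\ref{eom}). With inertia I have only a weaker result, valid to lowest order in $g'$. Add $\partial_t^2$ terms to the left-hand sides of Eq.~(\ref{eom}) and start the fields from rest. At $g'=0$ a planar collision is abelian for every $\nu$. In the temporal gauge $\Phi=\rho\,e^{\chi n}$ with constant $n$, the SU(2) connection is $\alpha n$, and $\zeta_z=\nu(\chi'-\alpha)$. The same current $\rho^2(\chi'-\alpha)$ drives both gauge fields, so $w=\int\alpha\,dz$ obeys
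\[
\ddot y+\sigma_Y\dot y=\nu\tan^2\tw\,(\ddot w+\sigma_W\dot w)+O(g'^4)~.
\]
Suppose that $\Phi$ develops no zero, which is no longer automatic \cite{CopSaf}. Then $\int\zeta_z\,dz=\nu(\Theta-w)$ to this order.

If $\sigma_W=\sigma_Y$, which includes undamped evolution, Eq.~(\ref{psi}) shows that $\psi$ is constant in time at leading order. If the conductivities are positive and the fields relax, then $w\to\Theta$ and $\psi(\infty)=(\sigma_W/\sigma_Y)\psi(0)$. Both cases agree with Eq.~(\ref{kappa}) as $\tw\to0$.

Eq.~(\ref{main}) concerns the total flux and leaves its distribution around the junction undetermined. The limit of large bubbles is taken before that of late times, so for finite bubbles it describes the period after phase equilibration and before resistive diffusion reaches the bubble scale. Thermal noise, bulk flow and any dependence of the conductivities on wave number or on the Higgs field are not included.

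\begin{thebibliography}{99}
\bibitem{Vacha} T.~Vachaspati, {\em Phys.\ Lett.} {\bf B265}, 258 (1991).
\bibitem{KibVil} T.W.B.~Kibble and A.~Vilenkin, {\em Phys.\ Rev.} {\bf D52}, 679 (1995).
\bibitem{SafCop} P.M.~Saffin and E.J.~Copeland, {\em Phys.\ Rev.} {\bf D56}, 1215 (1997).
\bibitem{Torn} O.~T\"ornkvist, {\em Magnetic Fields from the Electroweak Phase Transition}, hep-ph/9801286; {\em Phys.\ Rev.} {\bf D58}, 043501 (1998).
\bibitem{Torn99} O.~T\"ornkvist, {\em Magnetic Fields from Bubble Collisions: A Progress Report}, hep-ph/9902432.
\bibitem{Stevens} T.~Stevens, M.B.~Johnson, L.S.~Kisslinger, E.M.~Henley, W.-Y.P.~Hwang and M.~Burkardt, arXiv:0707.1346.
\bibitem{ZVF} Y.~Zhang, T.~Vachaspati and F.~Ferrer, arXiv:1902.02751.
\bibitem{Di} Y.~Di et al., arXiv:2012.15625.
\bibitem{VachBran} T.~Vachaspati and A.~Brandenburg, arXiv:2412.00641.
\bibitem{SelSig} K.~Seller and G.~Sigl, arXiv:2604.24446.
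\bibitem{Bodeker} D.~B\"odeker, {\em Phys.\ Lett.} {\bf B426}, 351 (1998).
\bibitem{Moore} G.D.~Moore, hep-ph/0001216.
\bibitem{LepKib} N.F.~Lepora and T.W.B.~Kibble, {\em JHEP} {\bf 04}, 027 (1999).
\bibitem{AnnRum} J.~Annala and K.~Rummukainen, arXiv:2301.08626; the underlying calculation is by P.~Arnold and L.G.~Yaffe, hep-ph/9912306.
\bibitem{AMY} P.~Arnold, G.D.~Moore and L.G.~Yaffe, hep-ph/0010177.
\bibitem{CopSaf} E.J.~Copeland and P.M.~Saffin, {\em Phys.\ Rev.} {\bf D54}, 6088 (1996).
\end{thebibliography}

\end{document}
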